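\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title{On section functions of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as the volumes of the horizontal sections of a convex polytope in $\R^d$ spanned by $N$ points at prescribed heights. Such a function is a spline. We show that its B-spline coefficients are the mixed volumes of the sections through $d-1$ consecutive points. Using this, we prove that sign conditions and $N-d$ explicit quadratic inequalities on the coefficients are necessary and sufficient. This settles the existence question in the inverse moment problem for convex polytopes in one direction. If the heights are not prescribed, then Brunn's concavity condition is the only restriction on a piecewise polynomial of degree at most $d-1$. With prescribed heights, Brunn's condition suffices exactly in dimensions $d\le4$.
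\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the existence half of the inverse moment problem for convex polytopes. Gravin, Lasserre, Pasechnik and Robins \cite{GLPR} showed that the heights of the vertices of a polytope in a generic direction can be recovered from finitely many axial moments. These are the moments of the \emph{section function}, which records the volumes of the sections orthogonal to that direction. Kohn, Shapiro and Sturmfels \cite{KSS} found the polynomial equations satisfied by the axial moments of $d$-polytopes with $N$ vertices. Recently Shapiro \cite{Sha} described the corresponding cone of splines with fixed knots and the recovery of their amplitudes.

We ask which data actually come from a convex polytope. Two restrictions are classical. By Brunn's theorem the $(d-1)$-st root of the section function is concave, and between two consecutive vertex heights the Alexandrov--Fenchel inequalities apply. For $d\ge3$ we know of a complete answer in only two cases. The section functions of simplices are the multiples of B-splines, by Curry and Schoenberg \cite{CS}. The case where the vertices lie at just two heights amounts to Shephard's theorem \cite{She} on the mixed volumes of two convex bodies; see also Huh \cite{Huh}. Here we give the answer for all dimensions, all numbers of vertices and all heights. In general the two classical restrictions are not sufficient, see Remark~\ref{rem:new}.

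\begin{notation}
Throughout, $d\ge2$ and $m=d-1$. The \emph{height} of a point of $\R^d=\R^m\times\R$ is its last coordinate. A \emph{$d$-polytope} is a compact convex polytope $P\subset\R^d$ with non-empty interior. Its sections and its section function are
\[
P_s=\{\bx\in\R^m:(\bx,s)\in P\},\qquad A_P(s)=\vol_m(P_s).
\]
The mixed volume $V$ in $\R^m$ is normalized by $V(K,\dots,K)=\vol_m(K)$. The symbol $K[j]$ stands for $j$ copies of an argument $K$.

A \emph{knot sequence} is a sequence $\bt=(t_1\le\dots\le t_N)$, $N\ge d+1$, in which the smallest and the largest value occur at most $d$ times each, and every other value at most $d-1$ times. Put $n=N-d$. For $1\le i\le n$ let
\begin{gather*}
\alpha_i=t_{i+1}-t_i,\qquad \beta_i=t_{i+m}-t_{i+1},\qquad \gamma_i=t_{i+d}-t_{i+m},\\
L_i=\alpha_i+\beta_i+\gamma_i=t_{i+d}-t_i>0.
\end{gather*}
Let $B_i$ be the B-spline of degree $m$ with knots $t_i,\dots,t_{i+d}$, with the usual normalization $\int B_i=L_i/d$. The functions $B_1,\dots,B_n$ form a basis of the space $\cS(\bt)$ of piecewise polynomials of degree at most $m$ which vanish outside $[t_1,t_N]$, break only at the knots, and are of class $C^{m-k}$ at a knot of multiplicity $k$; see \cite{CS,dB}. Values at $t_1$ and $t_N$ are understood as limits from inside the interval.
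\end{notation}

\begin{problem}\label{prob}
Given a knot sequence $\bt$, describe the section functions of the $d$-polytopes $\conv(\bv_1,\dots,\bv_N)$ in which $\bv_j$ has height $t_j$ for every $j$.
\end{problem}

The points $\bv_j$ need not be distinct and need not all be vertices; but see Remark~\ref{rem:vert}.

\subsection*{Results on the direct problem}
We first compute the coordinates of $A_P$ in the basis of B-splines.

\begin{definition}
Let $\nu_P(\tau)$ be one plus the largest dimension of a face of $P$ lying at height $\tau$, and let $\nu_P(\tau)=0$ if $P$ has no vertex at this height. A knot sequence $\bt$ \emph{fits} $P$ if $t_1$ and $t_N$ are the smallest and the largest height in $P$, and every $\tau$ occurs in $\bt$ at least $\nu_P(\tau)$ times.
\end{definition}

A face of dimension $k$ has at least $k+1$ vertices, so $\bt$ fits every polytope in Problem~\ref{prob}. Moreover $\nu_P\le d$ at the two extreme heights and $\nu_P\le d-1$ elsewhere. Hence the list of vertex heights of any $d$-polytope $P$ becomes a knot sequence fitting $P$ once the repetitions beyond these bounds are deleted.

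\begin{theorem}\label{th:formula}
If a knot sequence $\bt$ fits a $d$-polytope $P$, then
\begin{equation}\label{eq:formula}
A_P=\sum_{i=1}^{n}V(P_{t_{i+1}},P_{t_{i+2}},\dots,P_{t_{i+m}})\,B_i .
\end{equation}
In particular, $\vol_d(P)=\frac1d\sum_{i=1}^nL_i\,V(P_{t_{i+1}},\dots,P_{t_{i+m}})$.
\end{theorem}

\begin{remark}
If there are only two heights, the $B_i$ are Bernstein polynomials and \eqref{eq:formula} is Minkowski's formula for the volume of a linear combination of two polytopes. For the unit cube, with the sum of the coordinates as height, the sequence $(0,1,\dots,d)$ fits. Then \eqref{eq:formula} says that the mixed volume of the $m$ hypersimplices equals $1$ in the lattice normalization. This is one of Postnikov's identities for mixed Eulerian numbers \cite[Section~16]{Pos}. Mixed volumes of two adjacent slices of the cube were studied earlier in \cite{ERS}.
\end{remark}

\subsection*{Results on the inverse problem}
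Our main result solves Problem~\ref{prob}.

\begin{theorem}\label{th:main}
Let $\bt$ be a knot sequence and let $f=\sum_{i=1}^nb_iB_i$ have support $[t_1,t_N]$. Put $b_0=b_{n+1}=0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f=A_P$ for a $d$-polytope $P=\conv(\bv_1,\dots,\bv_N)$ with $\bv_j$ at height $t_j$.
\item $f=A_P$ for a $d$-polytope $P$ such that $\bt$ fits $P$.
\item All $b_i$ are non-negative, the positive ones have consecutive indices, and
\begin{equation}\label{eq:star}
\alpha_i\,b_ib_{i+1}+\beta_i\,b_{i-1}b_{i+1}+\gamma_i\,b_{i-1}b_i\ \le\ L_i\,b_i^2
\qquad(1\le i\le n).
\end{equation}
\end{enumerate}
If they hold, the polytope in {\rm(i)} can be chosen with at most $N$ facets, and so that it is dissected by the simplices $\conv(\bv_i,\dots,\bv_{i+d})$ with $b_i>0$.
\end{theorem}

For $d=2$ we have $\beta_i=0$, and \eqref{eq:star} says that $f$ is concave. For two heights \eqref{eq:star} becomes $b_{i-1}b_{i+1}\le b_i^2$, and we recover Shephard's theorem.

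A $d$-polytope with $N$ vertices may have on the order of $N^{\lfloor d/2\rfloor}$ facets. By Theorems~\ref{th:formula} and~\ref{th:main}, its section function cannot detect this.

\begin{corollary}
Every $d$-polytope with $N$ vertices has the same section function as a $d$-polytope with at most $N$ vertices and at most $N$ facets which is a union of at most $N-d$ simplices.
\end{corollary}

In terms of moments the criterion reads as follows.

\begin{corollary}\label{cor:moments}
Given a knot sequence $\bt$ and real numbers $M_0,\dots,M_{n-1}$, there are unique $b_1,\dots,b_n$ such that
\begin{equation}\label{eq:moments}
m!\sum_{i=1}^n\frac{L_ib_i}{(1-t_iu)\cdots(1-t_{i+d}u)}
=\sum_{k=0}^{n-1}\frac{(k+d)!}{k!}M_ku^k+O(u^n).
\end{equation}
A polytope as in Problem~\ref{prob} with $\int_Px_d^k\,dx=M_k$ for $0\le k<n$ exists if and only if $\sum b_iB_i$ has support $[t_1,t_N]$ and the $b_i$ satisfy {\rm(iii)}.
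\end{corollary}

Next we let the knots vary. We say that a function $f\ge0$, supported on a compact interval, satisfies \emph{Brunn's condition} if $f^{1/m}$ is concave on this interval. Brunn's theorem has the following converse for polytopes.

\begin{theorem}\label{th:brunn}
Let $f\ge0$ be a function whose support is a compact interval of positive length, and which is continuous on this interval. Then $f$ is the section function of a $d$-polytope if and only if it satisfies Brunn's condition and consists of finitely many polynomial pieces of degree at most $d-1$.
\end{theorem}

The polytope may need vertices at heights where $f$ has no break. This happens only from dimension five on.

\begin{theorem}\label{th:low}
Let $d\le4$. For every knot sequence $\bt$, every $f\in\cS(\bt)$ with support $[t_1,t_N]$ which satisfies Brunn's condition has the properties {\rm(i)--(iii)}. This statement is false for each $d\ge5$.
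\end{theorem}

\begin{remark}\label{rem:vert}
Suppose that $f$ does not belong to $\cS(\bt')$ for any proper subsequence $\bt'$ of $\bt$. By Theorem~\ref{th:formula}, every polytope with section function $f$ then has at least $N$ vertices. In particular, the points in (i) are $N$ distinct vertices. Thus for $d\le4$ the least number of vertices needed in Theorem~\ref{th:brunn} is exactly the number of knots of $f$, counted with multiplicity.
\end{remark}

The proof of Theorem~\ref{th:main} is constructive. We end the introduction with a small instance.

\begin{example}
Let $d=3$ and $\bt=(0,1,2,3,4,5)$. For positive $b_1,b_2,b_3$ the inequalities \eqref{eq:star} are
\[
b_2\le3b_1,\qquad b_1b_2+b_1b_3+b_2b_3\le3b_2^2,\qquad b_2\le3b_3 .
\]
They hold for $f=B_1+2B_2+B_3$. Start with the tetrahedron of volume $1$ with vertices
\[
\bv_1=(0,0,0),\quad\bv_2=(0,0,1),\quad\bv_3=(0,3,2),\quad\bv_4=(2,0,3).
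\]
The recurrence \eqref{eq:rec} below reads $4\bv_1+2\bv_5=5\bv_2+\bv_4$ and $2\bv_2+4\bv_6=\bv_3+5\bv_5$. It gives $\bv_5=(1,0,4)$ and $\bv_6=(\frac54,\frac34,5)$. The convex hull $P$ of the six points consists of three tetrahedra of volumes $1,2,1$, and $A_P=f$. Its sections at heights $1$ and $2$ are the triangles
\[
\conv\{(0,0),(\tfrac23,0),(0,\tfrac32)\}\quad\text{and}\quad\conv\{(\tfrac13,0),(\tfrac43,0),(0,3)\}.
\]
Their mixed area is $1=b_1$, in agreement with Theorem~\ref{th:formula}.
\end{example}

\section{Proving results on the direct problem}\label{s2}

We use the following standard facts about non-empty convex polytopes $K_1,\dots,K_m$ in $\R^m$, of arbitrary dimensions; see \cite[Sections 5.1 and 7.3]{Sch}.

\begin{enumerate}[(V1)]
\item The mixed volume is non-negative and symmetric. It is Minkowski linear and monotone under inclusion in each argument.
\item $V(K_1,\dots,K_m)>0$ if and only if $\dim\sum_{j\in J}K_j\ge|J|$ for every non-empty $J\subseteq\{1,\dots,m\}$.
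\item Let $h_K$ be the support function of $K$, and let $K^{\bn}$ be the face of $K$ with outer normal $\bn$. Then
\[
V(K_1,\dots,K_m)=\frac1m\sum_{|\bn|=1}h_{K_1}(\bn)\,v(K_2^{\bn},\dots,K_m^{\bn}).
\]
Here $v$ is the $(m-1)$-dimensional mixed volume, equal to $1$ if $m=1$. It is non-zero for only finitely many $\bn$.
\item For $m\ge2$ the Alexandrov--Fenchel inequality holds:
\[
V(K_1,K_2,K_3,\dots,K_m)^2\ge V(K_1,K_1,K_3,\dots,K_m)\,V(K_2,K_2,K_3,\dots,K_m).
\]
\end{enumerate}

Let $\bt$ fit $P$. By convexity, $P_{(1-\theta)x+\theta y}\supseteq(1-\theta)P_x+\theta P_y$ for $x,y\in[t_1,t_N]$ and $0\le\theta\le1$. Hence, by (V1), the function
\begin{equation}\label{eq:phi}
\varphi(x)=V(P_x,K_2,\dots,K_m)
\end{equation}
is concave on $[t_1,t_N]$. In general it has a corner at each vertex height. The key observation is that the corner disappears if the section at that height occurs often enough among the other arguments.

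\begin{lemma}\label{lm:affine}
Let $t_1\le x_0<x_1\le t_N$. Suppose that for every $\tau\in(x_0,x_1)$ the section $P_\tau$ occurs at least $\nu_P(\tau)$ times among $K_2,\dots,K_m$. Then $\varphi$ is affine on $[x_0,x_1]$.
\end{lemma}

\begin{proof}
Fix a unit vector $\bn\in\R^m$. By (V3) it suffices to show that $v(K_2^{\bn},\dots,K_m^{\bn})=0$ whenever $h(x)=h_{P_x}(\bn)$ is not affine on $[x_0,x_1]$.

The graph of $h$ is the upper boundary of the polygon $\pi(P)$, where $\pi(\bx,s)=(s,\langle\bx,\bn\rangle)$. If $h$ is not affine on $[x_0,x_1]$, then $(\tau,h(\tau))$ is a vertex of this polygon for some $\tau\in(x_0,x_1)$. The preimage of this vertex in $P$ is a face of $P$, and it equals $P_\tau^{\bn}\times\{\tau\}$. Therefore $\dim P_\tau^{\bn}<\nu_P(\tau)$. On the other hand, $P_\tau^{\bn}$ occurs at least $\nu_P(\tau)$ times among $K_2^{\bn},\dots,K_m^{\bn}$. For $m=1$ this is impossible. For $m\ge2$ it makes their mixed volume zero, by (V2) in dimension $m-1$.
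\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Extend the knots by putting $t_j=t_1$ for $j<1$ and $t_j=t_N$ for $j>N$. By continuity it suffices to verify \eqref{eq:formula} at a point $s\in(t_1,t_N)$ which is not a knot.

Let $B_{i,k}$ be the B-spline of degree $k$ with knots $t_i,\dots,t_{i+k+1}$, taken to be zero if all these knots coincide. Thus $B_{i,0}$ is the indicator function of $[t_i,t_{i+1})$ and $B_{i,m}=B_i$. The standard recurrence \cite{dB} is
\begin{equation}\label{eq:deboor}
B_{i,k}(s)=\omega_{i,k}B_{i,k-1}(s)+(1-\omega_{i+1,k})B_{i+1,k-1}(s),
\qquad\omega_{i,k}=\frac{s-t_i}{t_{i+k}-t_i},
\end{equation}
where terms containing a zero B-spline are omitted. For $0\le k\le m$ put
\[
w_{i,k}=V(P_{t_{i+1}},\dots,P_{t_{i+k}},P_s[m-k]),\qquad
\Sigma_k=\sum_{i\in\mathbb Z}w_{i,k}B_{i,k}(s).
\]
Then $\Sigma_0=A_P(s)$. For $k\ge1$, formula \eqref{eq:deboor} gives
\[
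\Sigma_k=\sum_i\bigl(\omega_{i,k}w_{i,k}+(1-\omega_{i,k})w_{i-1,k}\bigr)B_{i,k-1}(s),
\]
and only indices with $t_i<s<t_{i+k}$ contribute. For such $i$ consider
\[
\varphi(x)=V(P_x,P_{t_{i+1}},\dots,P_{t_{i+k-1}},P_s[m-k]).
\]
Every knot strictly between $t_i$ and $t_{i+k}$ occurs with its full multiplicity among $t_{i+1},\dots,t_{i+k-1}$. By Lemma~\ref{lm:affine}, $\varphi$ is affine on $[t_i,t_{i+k}]$. Its values at $t_i$, $s$ and $t_{i+k}$ are $w_{i-1,k}$, $w_{i,k-1}$ and $w_{i,k}$ respectively. So the expression in brackets equals $w_{i,k-1}$, and $\Sigma_k=\Sigma_{k-1}$. We conclude that $A_P(s)=\Sigma_m$.

It remains to discard the terms of $\Sigma_m$ with $i\le0$ or $i>n$. Let $i\le0$, and let $e$ be the multiplicity of $t_1$ in $\bt$. If $e=d$, then $B_{i,m}=0$. If $e\le m$, then $P_{t_1}$ occurs at least $e$ times in $w_{i,m}$, while $\dim P_{t_1}<e$. So $w_{i,m}=0$ by (V2). The case $i>n$ is symmetric.
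\end{proof}

\section{Inverse problem for prescribed knots}\label{s3}

Let $D_i$ be the right-hand side of \eqref{eq:star} minus its left-hand side. Since
$(\alpha_i+\beta_i)(\beta_i+\gamma_i)-\alpha_i\gamma_i=\beta_iL_i$, we have the two identities
\begin{align}
\beta_iD_i&=(\alpha_i+\beta_i)(\beta_i+\gamma_i)\,b_i^2-(\beta_ib_{i-1}+\alpha_ib_i)(\gamma_ib_i+\beta_ib_{i+1}),\label{eq:id1}\\
L_iD_i&=(L_ib_i-\gamma_ib_{i-1})(L_ib_i-\alpha_ib_{i+1})-(\alpha_i+\beta_i)(\beta_i+\gamma_i)\,b_{i-1}b_{i+1}.\label{eq:id2}
\end{align}
The first will give the necessity of \eqref{eq:star}, and the second its sufficiency. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{th:main} was noted in the introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}, {\rm(ii)$\Rightarrow$(iii)}]
By Theorem~\ref{th:formula}, $b_i=V(P_{t_{i+1}},\dots,P_{t_{i+m}})\ge0$ for $1\le i\le n$.

Let $e_i$ and $e_i'$ be the numbers of copies of $t_1$ and of $t_N$ among $t_{i+1},\dots,t_{i+m}$. The sections at all other heights have dimension $m$. So (V2) says that $b_i>0$ if and only if
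\[
e_i\le\dim P_{t_1},\qquad e_i'\le\dim P_{t_N},\qquad e_i+e_i'\le\dim(P_{t_1}+P_{t_N}).
\]
Suppose that $i<j<k$ and $b_i,b_k>0$. Then $e_j\le e_i$ and $e_j'\le e_k'$, so the first two conditions hold for $j$. They imply the third if $e_je_j'=0$. Otherwise $t_{j+1},\dots,t_{j+m}$ include all the interior knots, so that $e_j+e_j'\le e_i+e_i'$, and the third condition holds again. Thus $b_j>0$.

We now prove \eqref{eq:star}. Its left-hand side is non-decreasing in $b_{i-1}$ and $b_{i+1}$. We may therefore replace $b_0=0$ and $b_{n+1}=0$ by the mixed volumes $V(P_{t_1},\dots,P_{t_m})$ and $V(P_{t_{n+2}},\dots,P_{t_N})$. Fix $i$ and write $x=t_{i+1}$, $y=t_{i+m}$.

If $\beta_i=0$, then $b_{i-1},b_i,b_{i+1}$ are the values of the concave function $s\mapsto V(P_s,P_x[m-1])$ at $t_i,x,t_{i+d}$. Hence $\gamma_ib_{i-1}+\alpha_ib_{i+1}\le L_ib_i$, and multiplication by $b_i$ gives \eqref{eq:star}.

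If $\beta_i>0$, then $m\ge2$. Put $Q(u,w)=V(P_u,P_w,P_{t_{i+2}},\dots,P_{t_{i+m-1}})$, so that
\begin{equation}\label{eq:Q}
b_{i-1}=Q(t_i,x),\qquad b_i=Q(x,y),\qquad b_{i+1}=Q(y,t_{i+d}).
\end{equation}
The function $Q$ is symmetric and concave in each variable. Hence
\begin{equation}\label{eq:conc}
\begin{aligned}
(\alpha_i+\beta_i)\,Q(x,x)&\ge\beta_ib_{i-1}+\alpha_ib_i,\\
(\beta_i+\gamma_i)\,Q(y,y)&\ge\gamma_ib_i+\beta_ib_{i+1}.
\end{aligned}
\end{equation}
By (V4), $b_i^2\ge Q(x,x)Q(y,y)$. Together with \eqref{eq:conc} and \eqref{eq:id1}, this gives $D_i\ge0$.
\end{proof}

For the converse we glue a chain of simplices, one for each B-spline, and show that \eqref{eq:star} makes their union convex.

\begin{lemma}\label{lm:chain}
Let $c_1,\dots,c_n>0$. Let $p_k,q_k\ge0$ satisfy $p_k+q_k=c_k+c_{k+1}$ for $1\le k\le n-1$, and
\begin{equation}\label{eq:pq}
p_kq_{k+1}\ge c_kc_{k+2}\qquad(1\le k\le n-2).
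\end{equation}
Let $\bv_1,\dots,\bv_{d+1}$ span a simplex of volume $c_1/d$, and define further points by
\begin{equation}\label{eq:rec}
c_{k+1}\bv_k+c_k\bv_{k+d+1}=p_k\bv_{k+1}+q_k\bv_{k+d}\qquad(1\le k\le n-1).
\end{equation}
Then the simplices $\Delta_k=\conv(\bv_k,\dots,\bv_{k+d})$ have volumes $c_k/d$ and disjoint interiors. Their union is a convex polytope with at most $n+d$ facets.
\end{lemma}

\begin{proof}
The relation \eqref{eq:rec} is affine. In $\Delta_k$, the barycentric coordinate belonging to $\bv_k$ takes the value $-c_{k+1}/c_k$ at $\bv_{k+d+1}$. By induction, every $\Delta_k$ is non-degenerate and has volume $c_k/d$.

Put $U_k=\Delta_1\cup\dots\cup\Delta_k$, and let $\lambda_k,\dots,\lambda_{k+d}$ denote the barycentric coordinates of $\Delta_k$. We prove the following by induction on $k$:
\begin{enumerate}[(a)]
\item $U_k$ is convex and has at most $k+d$ facets;
\item $\lambda_j\ge0$ on $U_k$ for $k\le j<k+d$;
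\item if $k<n$, then $c_{k+1}\lambda_{k+d}+q_k\lambda_k\ge0$ on $U_k$.
\end{enumerate}
These are clear for $k=1$. Assume them for some $k<n$. Eliminating $\bv_k$ by means of \eqref{eq:rec}, we find the barycentric coordinates of $\Delta_{k+1}$:
\begin{alignat*}{2}
\lambda'_{k+1}&=\lambda_{k+1}+\frac{p_k}{c_{k+1}}\lambda_k,\qquad&
\lambda'_j&=\lambda_j\quad(k+1<j<k+d),\\
\lambda'_{k+d}&=\lambda_{k+d}+\frac{q_k}{c_{k+1}}\lambda_k,\qquad&
\lambda'_{k+d+1}&=-\frac{c_k}{c_{k+1}}\lambda_k .
\end{alignat*}
By (b) and (c), the functions $\lambda'_{k+1},\dots,\lambda'_{k+d}$ are non-negative on $U_k$. They are also non-negative on $\Delta_{k+1}$, which proves (b) for $k+1$. If $k+1<n$, then
\[
c_{k+2}\lambda'_{k+d+1}+q_{k+1}\lambda'_{k+1}
=q_{k+1}\lambda_{k+1}+\frac{p_kq_{k+1}-c_kc_{k+2}}{c_{k+1}}\,\lambda_k .
\]
The left-hand side is non-negative on $\Delta_{k+1}$. The right-hand side is non-negative on $U_k$ by (b) and \eqref{eq:pq}. This proves (c) for $k+1$.

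The hyperplane $H=\{\lambda_k=0\}$ separates $U_k$ from $\Delta_{k+1}$, so their interiors are disjoint. Any segment from a point of $U_k$ to a point of $\Delta_{k+1}$ contains a point $\mathbf z\in H$. At $\mathbf z$ we have $\lambda'_{k+d+1}=0$, and all the other $\lambda'_j$ are non-negative. Thus $\mathbf z$ lies in $\conv(\bv_{k+1},\dots,\bv_{k+d})\subseteq U_k\cap\Delta_{k+1}$, and the segment is contained in $U_{k+1}$. Hence $U_{k+1}$ is convex.

Every facet hyperplane of $U_{k+1}$ is a facet hyperplane of $U_k$ or of $\Delta_{k+1}$. By (b), the hyperplanes $\{\lambda_j=0\}$ with $k\le j<k+d$ are facet hyperplanes of $U_k$. So only $\{\lambda'_{k+1}=0\}$ and $\{\lambda'_{k+d}=0\}$ can be new, while $H$ is lost. The number of facets grows by at most one, which completes (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, {\rm(iii)$\Rightarrow$(i)}]
Let $b_{i_0},\dots,b_{i_1}$ be the positive coefficients. Since $f$ has support $[t_1,t_N]$, we have $t_{i_0}=t_1$ and $t_{i_1+d}=t_N$. It suffices to treat the knot sequence $(t_{i_0},\dots,t_{i_1+d})$, because the missing points can then be taken equal to $\bv_{i_0}$ or $\bv_{i_1+d}$. So we assume that $b_1,\dots,b_n>0$.

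For $1\le k\le n-1$, the bounds on the multiplicities give
\[
t_{k+d}-t_{k+1}=\beta_k+\gamma_k=\alpha_{k+1}+\beta_{k+1}>0.
\]
Put $c_k=L_kb_k$, and define $p_k,q_k$ by the equations
\begin{equation}\label{eq:heights}
p_k+q_k=c_k+c_{k+1},\qquad p_kt_{k+1}+q_kt_{k+d}=c_{k+1}t_k+c_kt_{k+d+1}.
\end{equation}
Their solution is
\[
p_k=\frac{L_k\,(L_{k+1}b_{k+1}-\gamma_{k+1}b_k)}{\alpha_{k+1}+\beta_{k+1}},\qquad
q_k=\frac{L_{k+1}\,(L_kb_k-\alpha_kb_{k+1})}{\beta_k+\gamma_k}.
\]
Inequality \eqref{eq:star} for $i=k+1$ gives $p_k\ge0$, and for $i=k$ it gives $q_k\ge0$. By \eqref{eq:id2},
\[
p_{i-1}q_i-c_{i-1}c_{i+1}=\frac{L_{i-1}L_iL_{i+1}}{(\alpha_i+\beta_i)(\beta_i+\gamma_i)}\,D_i\ge0
\qquad(2\le i\le n-1).
\]
So Lemma~\ref{lm:chain} applies.

Since $t_1<t_{d+1}$, there is a simplex of volume $c_1/d$ whose vertices $\bv_1,\dots,\bv_{d+1}$ have heights $t_1,\dots,t_{d+1}$. By \eqref{eq:rec} and \eqref{eq:heights}, every $\bv_j$ has height $t_j$. The section function of $\Delta_k$ is a multiple of $B_k$, by \cite{CS} or by Theorem~\ref{th:formula}. Its integral is $c_k/d=b_k\int B_k$, so it equals $b_kB_k$. Hence the convex polytope $P=\Delta_1\cup\dots\cup\Delta_n=\conv(\bv_1,\dots,\bv_N)$ satisfies $A_P=f$. It has at most $n+d=N$ facets.
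\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
For $f\in\cS(\bt)$ put
\[
\Psi_f(u)=\sum_{k\ge0}\frac{(k+d)!}{k!}\,u^k\int s^kf(s)\,ds.
\]
Let $\Delta$ be a simplex with vertex heights $t_i,\dots,t_{i+d}$. The formula for the moment generating function of a simplex \cite[Corollary~3]{GPSS}, restricted to the last coordinate axis, reads
\[
\Psi_{A_\Delta}(u)=\frac{d!\,\vol_d(\Delta)}{(1-t_iu)\cdots(1-t_{i+d}u)}.
\]
Hence for $f=\sum b_iB_i$ the series $\Psi_f$ is the left-hand side of \eqref{eq:moments}. Over the common denominator $\prod_{j=1}^N(1-t_ju)$, its numerator has degree less than $n$. So if the first $n$ moments of $f$ vanish, then all of them vanish and $f=0$. Thus the first $n$ moments are linear coordinates on $\cS(\bt)$. The corollary now follows from Theorems~\ref{th:formula} and~\ref{th:main}.
\end{proof}

\section{Inverse problem under Brunn's condition}\label{s4}

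The \emph{blossom} of a polynomial $g$ of degree at most $m$ is the unique symmetric function $G$ of $m$ variables which is affine in each variable and satisfies $G(s,\dots,s)=g(s)$. We use the following standard fact \cite{Ram}. Let $f=\sum b_iB_i\in\cS(\bt)$, and let $G$ be the blossom of the polynomial piece of $f$ on a non-degenerate interval $[t_j,t_{j+1}]\subseteq[t_i,t_{i+d}]$. Then
\begin{equation}\label{eq:blossom}
b_i=G(t_{i+1},\dots,t_{i+m}).
\end{equation}
With the knots extended as in Section~\ref{s2}, this also applies to $b_0=0$ and $b_{n+1}=0$. The numbers $G(x[m-k],y[k])$, $0\le k\le m$, are the \emph{Bernstein coefficients} of $g$ on $[x,y]$.

\begin{lemma}\label{lm:bern}
Let $g$ be a polynomial of degree at most $m$ such that $g>0$ and $g^{1/m}$ is concave on some interval $(0,\delta)$. For all sufficiently small $\varepsilon>0$, the Bernstein coefficients $g_0,\dots,g_m$ of $g$ on $[0,\varepsilon]$ satisfy $g_{k-1}g_{k+1}\le g_k^2$ for $0<k<m$. Moreover, $g_k=0$ if $k$ is less than the order of vanishing of $g$ at $0$, and $g_k>0$ otherwise.
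\end{lemma}

\begin{proof}
The $k$-th Bernstein coefficient of $s^j$ on $[0,\varepsilon]$ is $\varepsilon^j\binom kj/\binom mj$.

Suppose first that $g(s)=as^j+O(s^{j+1})$ with $j\ge1$ and $a>0$. Then $g_k=0$ for $k<j$, and
\[
g_k=\frac{a\,\varepsilon^j}{\binom mj}\Bigl(\binom kj+O(\varepsilon)\Bigr)\qquad(k\ge j).
\]
For $k>j$ we have
\[
\frac{\binom kj^2}{\binom{k-1}j\binom{k+1}j}=\frac{k(k+1-j)}{(k+1)(k-j)}>1,
\]
and the claim follows.

Now let $g(0)>0$. We may assume that $g(0)=1$, and we put $\kappa=g'(0)/m$. If $g(s)=(1+\kappa s)^m$, then $g_k=(1+\kappa\varepsilon)^k$ and we are done. Otherwise
\[
g(s)=(1+\kappa s)^m-as^j+O(s^{j+1}),\qquad 2\le j\le m,\quad a\ne0.
\]
Here $a>0$, because the concave function $g^{1/m}$ lies below its tangent at $0$. For $k<j$ we have $g_k=(1+\kappa\varepsilon)^k$ exactly, and for all $k$
\[
\log g_k=k\log(1+\kappa\varepsilon)-a\,\varepsilon^j\binom kj\Big/\binom mj+O(\varepsilon^{j+1}).
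\]
So $\log g_{k-1}-2\log g_k+\log g_{k+1}$ is zero if $k+1<j$. If $k+1\ge j$, it equals
\[
-a\,\varepsilon^j\binom{k-1}{j-2}\Big/\binom mj+O(\varepsilon^{j+1}),
\]
which is negative for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:brunn}]
The conditions are necessary by Brunn's theorem and Theorem~\ref{th:formula}. Conversely, let $f$ satisfy them, and let $J$ be its support. By concavity, $f>0$ in the interior of $J$.

Call a subinterval of $J$ \emph{good} if $f$ is a polynomial on it and its Bernstein coefficients there are log-concave and positive, except possibly for a run of zeros adjacent to an endpoint of $J$. By Lemma~\ref{lm:bern} and its mirror image, for each $s\in J$ all sufficiently short subintervals of $J$ with endpoint $s$ are good. By compactness (Cousin's lemma), $J$ has a finite partition into good intervals.

Let $\bt$ consist of the endpoints of $J$, each taken $d$ times, and the interior points of the partition, each taken $m$ times. Then $f\in\cS(\bt)$. By \eqref{eq:blossom}, the sequence $b_1,\dots,b_n$ is the concatenation of the lists of Bernstein coefficients, with the common value at each interior partition point listed once. So it is non-negative, and its positive terms are consecutive.

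It remains to check \eqref{eq:star}. If $\beta_i>0$, then $\alpha_i=\gamma_i=0$, and \eqref{eq:star} is the log-concavity of the Bernstein coefficients on one good interval. If $\beta_i=0$, put $x=t_{i+1}$. When $x=t_1$ we have $i=1$, $\alpha_1=0$ and $b_0=0$, so the left-hand side of \eqref{eq:star} vanishes. The case $x=t_N$ is symmetric. For an interior knot $x$, formula \eqref{eq:blossom} gives
\[
b_{i-1}=f(x)-\frac{\alpha_i}mf'(x-),\qquad b_i=f(x),\qquad b_{i+1}=f(x)+\frac{\gamma_i}mf'(x+).
\]
Hence
\begin{equation}\label{eq:corner}
D_i=\frac{\alpha_i\gamma_i}m\,f(x)\bigl(f'(x-)-f'(x+)\bigr)\ge0
\end{equation}
by Brunn's condition. Theorem~\ref{th:main} now provides the polytope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
Let $m\le3$ and $r=f^{1/m}$. We verify (iii). Fix $i$ and write $x=t_{i+1}$, $y=t_{i+m}$. If $\beta_i=0$, then $b_i=f(x)\ge0$, and the argument leading to \eqref{eq:corner} applies unchanged and gives $D_i\ge0$.

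Let $\beta_i>0$, so that $m$ is $2$ or $3$. Choose a non-degenerate interval $I\subseteq[x,y]$ between consecutive knots, and let $G$ be the blossom of $f$ on $I$. If $m=3$, let $\sigma=t_{i+2}$, which is an endpoint of $I$. If $m=2$, let $\sigma$ be the midpoint of $I$. Put $Q_s(u,w)=G(u,w,s[m-2])$ and $Q=Q_\sigma$. By \eqref{eq:blossom}, the relations \eqref{eq:Q} hold. As $Q$ is affine in each variable, \eqref{eq:conc} holds with equality. So \eqref{eq:id1} shows that $D_i$ has the sign of $Q(x,y)^2-Q(x,x)Q(y,y)$.

For $s$ in the interior of $I$, let $\ell_s(u)=r(s)+r'(s)(u-s)$. Expanding $f=r^m$ to second order at $s$, we obtain
\begin{equation}\label{eq:Qs}
Q_s(u,w)=\xi\,\ell_s(u)\ell_s(w)-\eta\,(u-s)(w-s),
\end{equation}
where $\xi=r(s)^{m-2}>0$ and $\eta=-r(s)^{m-1}r''(s)/(m-1)\ge0$. Consequently
\[
Q_s(x,y)^2-Q_s(x,x)Q_s(y,y)=\xi\eta\,\bigl(\ell_s(x)(y-s)-\ell_s(y)(x-s)\bigr)^2\ge0 .
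\]
Since $x\le s\le y$ and $\ell_s\ge r\ge0$ on $[t_1,t_N]$, formula \eqref{eq:Qs} also gives
\begin{equation}\label{eq:lower}
Q_s(x,y)\ge r(s)^{m-2}\ell_s(x)\ell_s(y)\ge0 .
\end{equation}
Letting $s\to\sigma$, we get $D_i\ge0$ and $b_i\ge0$.

Next suppose that $b_i=0$. We show that all earlier or all later coefficients vanish. If $\beta_i=0$, put $\sigma=x$; then $r(\sigma)=0$. There are two cases.

If $r(\sigma)=0$, then $\sigma$ is an endpoint of the support, say $\sigma=t_1$. For $1\le j<i$ all of $t_{j+1},\dots,t_{j+m}$ then equal $t_1$, so $b_j=f(t_1)=0$.

If $r(\sigma)>0$, then $\ell_s$ tends to a one-sided tangent $\ell$ of $r$ at $\sigma$. By \eqref{eq:lower}, $\ell(x)\ell(y)=0$; say $\ell(x)=0$. Since $0\le r\le\ell$, we have $r(x)=0$ and $x=t_1$, and concavity forces $r=\ell$ on $[t_1,\sigma]$. So the first polynomial piece of $f$ is a multiple of $(s-t_1)^m$. For $1\le j<i$ we have $t_j=t_{j+1}=t_1$, and \eqref{eq:blossom} gives $b_j=0$. This proves (iii) for $d\le4$.

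Now let $m\ge4$, and let $\bt$ consist of $d$ copies of $-1$ and $d$ copies of $1$. The function $f(s)=1-s^4$ on $[-1,1]$ belongs to $\cS(\bt)$. It is concave, so it satisfies Brunn's condition. Its blossom is $1-E_4/\binom m4$, where $E_4$ is the fourth elementary symmetric function. On a vector of $m$ signs with sum $z$,
\[
24E_4=z^4-(6m-8)z^2+3m(m-2).
\]
The coefficients $b_i$ correspond to $z=-m,-m+2,\dots,m$ and form a symmetric sequence. Under (iii) this sequence would be log-concave without internal zeros, and hence largest in the middle. But for even $m$ the value $24E_4$ changes by $48-24m<0$ from $z=0$ to $z=2$. For odd $m\ge5$ it changes by $144-48m<0$ from $z=1$ to $z=3$. In both cases the middle coefficient is not the largest, so (iii) fails.
\end{proof}

\section{Remarks and open problems}\label{s5}

\begin{remark}\label{rem:new}
The inequalities \eqref{eq:star} do not follow from Brunn's condition together with the Alexandrov--Fenchel inequalities between consecutive heights. Take $d=6$, $\bt=(-1[6],0,1[6])$ and $f(s)=1-s^4$. The Bernstein coefficients of $f$ on $[0,1]$ are $1,1,1,1,\frac45,0$, and those on $[-1,0]$ are the same in reverse order. Both lists are log-concave. However,
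\[
(b_1,\dots,b_7)=\tfrac15\,(0,4,6,4,6,4,0),
\]
and \eqref{eq:star} for $i=4$ would require $b_3b_5\le b_4^2$.
\end{remark}

\begin{remark}
In Lemma~\ref{lm:chain} the four points $\bv_k,\bv_{k+1},\bv_{k+d},\bv_{k+d+1}$ are coplanar. This is the pattern of the quadrilateral faces of Bisztriczky's multiplexes \cite{Bis}, whose triangulation by simplices on consecutive vertices appears in the work of Bayer \cite{Bay}. For two heights the polytope is the convex hull of two simplices, which corresponds to Shephard's construction \cite{She}.
\end{remark}

Our proof of Theorem~\ref{th:brunn} gives no bound on the number of additional knots.

\begin{problem}
Let $d\ge5$. Is there a constant $C_d$ such that every section function with $k$ polynomial pieces belongs to a $d$-polytope with at most $C_dk$ vertices?
\end{problem}

If the $t_j$ and $b_i$ are rational, the polytope in Theorem~\ref{th:main} can be chosen rational. Up to scaling, $f$ is then the Duistermaat--Heckman density of a circle action on a projective toric variety. For two heights, Huh's theorem \cite{Huh} on irreducible subvarieties of a product of two projective spaces shows that the same inequalities hold beyond the toric case.

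\begin{problem}
Let $\mathbb C^*$ act on $\mathbb P^{N-1}$ with weights $\bt$. Does \eqref{eq:star} hold for the Duistermaat--Heckman density of every irreducible invariant $d$-dimensional subvariety which is not contained in a coordinate hyperplane?
\end{problem}

We have treated only one direction at a time.

\begin{problem}
Describe the densities of the images of Lebesgue measure on $d$-polytopes with $N$ vertices under a projection to $\R^k$, for $2\le k\le d-2$.
\end{problem}

\end{document}
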